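\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\numberwithin{equation}{section}
\newcommand\bbR{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\sP{\mathsf{P}}
\newcommand\sE{\mathsf{E}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\He{\mathit{He}}
\newcommand\Pra{\mathit{Pr}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Ill-Posedness of Grad's Moment Systems near Equilibrium in Three Dimensional Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine which of Grad's moment systems in three dimensions are hyperbolic near equilibrium. Among all Galilean invariant choices of tensorial moments, only the 5-moment and 10-moment systems are. For every other choice, and for any collision term, the Cauchy problem is ill-posed at the Maxwellian in $H^s$ for every integer $s\geq3$. The proof uses the fact that the Jacobian of the flux differs from a constant symmetric matrix by a term of rank at most four, which involves only the outermost Hermite coefficients. The two standard hierarchies fail in different ways. With $13,26,45,71,\dots$ moments, non-real characteristic speeds occur arbitrarily close to equilibrium. With $20,35,56,\dots$ moments, the speeds stay real but Jordan blocks appear, and we show that relaxation terms can turn these blocks into an infinite loss of derivatives.
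\end{abstract}

\section{Introduction}
Rarefied gases are governed by the Boltzmann equation, which is expensive to solve. A classical way to replace it by finitely many balance laws is the moment method of Grad \cite{Grad}, in which the distribution function is expanded in Hermite polynomials about the local Maxwellian and the expansion is truncated. The resulting systems underlie extended thermodynamics \cite{MR} and many later models \cite{Struchtrup}. They are known to lose hyperbolicity far from equilibrium. For one-dimensional flows, their hyperbolicity regions were studied in \cite{MR,Brini} for 13 and 14 moments. For a one-dimensional velocity, Cai, Fan and Li \cite{CFL1} treated every order, and the region always contains a neighborhood of the equilibrium.

This paper is concerned with the corresponding question in the physical dimension: is Grad's system hyperbolic, and its Cauchy problem well-posed, at least \emph{near} equilibrium? The closest earlier result is \cite{CFL13}, where non-real speeds were found arbitrarily close to equilibrium for the 13-moment system. Remedies for that system were proposed in \cite{CFL13,BR}. For higher orders, the failure of \emph{global} hyperbolicity is known, and it can be removed by nonconservative regularizations \cite{CFLd,FKLLT,FanLi}. To our knowledge, the local question has been decided only for particular small systems, and the 13-moment case is still the example quoted in recent work \cite{KZL}. It was thus conceivable that the defect disappears when more moments, or complete tensors, are kept. We prove that it never does.

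Our starting point is the key observation of \cite{CFL1}: in one dimension, the characteristic polynomial is a Hermite polynomial plus a correction containing only the last two expansion coefficients. In \cite{CFL1} the correction is removed to gain hyperbolicity. Here we keep it and compute its effect on multiple eigenvalues, which do not occur at equilibrium in one dimension. For an arbitrary set of moments the correction has rank at most four, and the stationary waves of the equilibrium system can be written down explicitly. These two facts reduce a problem of unbounded size to a few inner products of harmonic polynomials.

The paper is organized as follows. Section \ref{sec:method} describes the systems and their Jacobians. Section \ref{sec:hyp} classifies the systems that are hyperbolic near equilibrium. Section \ref{sec:speeds} examines the characteristic speeds of the two standard hierarchies. Ill-posedness is proved in Section \ref{sec:ill}, and the effect of relaxation is studied in Section \ref{sec:col}. Section \ref{sec:end} contains concluding remarks.

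\section{The moment method in three dimensions}\label{sec:method}

\subsection{Moment spaces and Grad's closure}
We consider the kinetic equation $\partial_tf+v\cdot\nabla_xf=\mathcal C(f)$ with $x,v\in\bbR^3$. Let $\cP_M$ be the polynomials of degree at most $M$, and $\cH_l$ the homogeneous harmonic polynomials of degree $l$.

\begin{definition}
The \emph{moment space} of type $(M_0,\dots,M_N)$, where $N\geq1$, $M_k-M_{k+1}\in\{1,2\}$ and $M_N\in\{0,1\}$, is
\begin{equation}\label{eq:W}
W=\sum_{k=0}^N|v|^{2k}\cP_{M_k}=\bigoplus_{k=0}^N\bigoplus_{l=0}^{M_k}|v|^{2k}\cH_l .
\end{equation}
\end{definition}

These are exactly the finite-dimensional translation invariant spaces that contain $1,v,|v|^2$ and are spanned by the components of tensors $|v|^{2k}v^{\otimes l}$. Indeed, such a space is a sum of spaces $|v|^{2k}\cH_l$. Differentiation leads from $(k,l)$ to $(k,l-1)$ and $(k-1,l+1)$, and taking a trace leads to $(k+1,l-2)$. The first examples are:
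\begin{center}\small
\begin{tabular}{|c|cccccccc|}\hline
type &$(1,0)$&$(2,0)$&$(2,1)$&$(2,1,0)$&$(3,1)$&$(3,1,0)$&$(3,2,0)$&$(4,2,0)$\\ \hline
$\dim W$&5&10&13&14&20&21&26&35\\ \hline
\end{tabular}
\end{center}
Two hierarchies are in common use \cite{FKLLT}. For $M\geq3$, the \emph{full} space $\cP_M$ has type $(M,M-2,M-4,\dots)$, and the \emph{ordered} space $\cP_{M-1}+|v|^2\cP_{M-2}$ has type $(M-1,M-2,M-4,\dots)$.

Let $\omega_{u,\theta}$ be the Maxwellian with unit mass, velocity $u$ and temperature $\theta$, and let $\omega=\omega_{0,1}$. To a polynomial $g(z)$, $z\in\bbR^3$, we associate the polynomial $\hat g(v)$ defined by $\hat g\,\omega=g(-\nabla_v)\omega$. Then $\widehat{z^\alpha}$ is the Hermite polynomial $\He_\alpha$, and $\hat g=e^{-\Delta/2}g$. Hence $g\mapsto\hat g$ is a bijection of $W$. We use the inner product
\[
\ip{g}{g'}=\int\hat g\,\hat g'\,\omega\dd v=\sum_\alpha\alpha!\,g_\alpha g'_\alpha ,
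\]
where $g_\alpha$ is the coefficient of $z^\alpha$. Multiplication by $z_i$ is adjoint to $\partial_i=\partial/\partial z_i$, and multiplication of $\hat g$ by $v_i$ corresponds to $z_i+\partial_i$. The spaces $|z|^{2k}\cH_l$ are mutually orthogonal, and
\begin{equation}\label{eq:Laguerre}
\widehat{|z|^{2k}H}=(-2)^kk!\,L_k^{(l+1/2)}(|v|^2/2)\,H(v),\qquad H\in\cH_l,
\end{equation}
where $L_k^{(\alpha)}$ is the Laguerre polynomial.

Let $W'$ be the orthogonal complement of $\mathrm{span}\{1,z_1,z_2,z_3,|z|^2\}$ in $W$. Grad's ansatz is
\begin{equation}\label{eq:ansatz}
f_G=\big(\rho+h(-\nabla_v)\big)\,\omega_{u,\theta},\qquad \rho,\theta>0,\quad h\in W'.
\end{equation}
The coefficients of $h$ are the non-equilibrium Hermite coefficients. The parameters $(\rho,u,\theta,h)$ correspond smoothly and one-to-one to the moments $U=(\int\varphi f_G\dd v)_{\varphi\in W}$. Testing the kinetic equation with $W$ gives Grad's system
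\begin{equation}\label{eq:Grad}
\partial_tU+\sum_{j=1}^3\partial_{x_j}F^j(U)=S(U),\qquad F^j(U)=\Big(\int v_j\varphi f_G\dd v\Big)_{\varphi\in W}.
\end{equation}
Until Section \ref{sec:col}, $S$ is any smooth function that vanishes at Maxwellians. The system is \emph{hyperbolic} at $U$ if $\sum_j\xi_jDF^j(U)$ is diagonalizable over $\bbR$ for every $\xi\in\bbR^3$.

\subsection{The Jacobian of the flux}
By Galilean, rotational and scaling invariance, it is enough to study $DF^1$ at $\rho=\theta=1$, $u=0$. We represent a variation of $U$ by the element $g\in W$ with $\delta\int\hat\varphi f_G\dd v=\ip\varphi g$ for all $\varphi\in W$. Then $DF^1$ becomes an operator $A(h)$ on $W$.

Let $\sP$ be the orthogonal projection onto $W$ and $\sP^\perp=I-\sP$. Let $\sE$ be the orthogonal projection onto the span of the orthonormal vectors
\[
e_1=z_1,\quad e_2=z_2,\quad e_3=z_3,\quad e_4=|z|^2/\sqrt6 .
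\]

\begin{lemma}\label{lem:jac}
We have $A(h)=J+R_h$, where
\[
Jg=\sP(z_1+\partial_1)g,\qquad R_hg=\sP\partial_1\sP^\perp(h\,\sE g).
\]
The operator $J$ is symmetric, and
\begin{equation}\label{eq:pair}
\ip\psi{R_hg}=\ip{\sP^\perp z_1\psi}{h\,\sE g},\qquad \psi,g\in W.
\end{equation}
If $\lambda$ is not an eigenvalue of $J$, then
\begin{equation}\label{eq:char}
\det(\lambda-A(h))=\det(\lambda-J)\,\det(I_4-G(\lambda)),
\end{equation}
where $G_{ab}(\lambda)=\ip{\sP^\perp z_1(\lambda-J)^{-1}e_a}{e_bh}$ and the inner product is extended bilinearly.
\end{lemma}

\begin{proof}
Since $\partial_{u_i}\omega_{u,\theta}=-\partial_{v_i}\omega_{u,\theta}$ and $\partial_\theta\omega_{u,\theta}=\frac12\Delta_v\omega_{u,\theta}$, a variation of \eqref{eq:ansatz} equals $\Gamma(-\nabla_v)\omega$ with
\[
\Gamma=\delta\rho+\delta h+\big(\delta u\cdot z+\tfrac12\delta\theta|z|^2\big)(1+h).
\]
The variations of $U$ and $F^1$ are $g=\sP\Gamma$ and $\sP(z_1+\partial_1)\Gamma$. All terms of $h$ have degree at least two, so $\sE g=\delta u\cdot z+\frac12\delta\theta|z|^2$. Therefore $\Gamma=g+\sP^\perp(h\,\sE g)$. Moreover $\sP z_1\sP^\perp=0$, because its adjoint $\sP^\perp\partial_1\sP$ vanishes. This gives the formula for $A(h)$, and \eqref{eq:pair} follows by taking adjoints. Finally, $R_h=\sum_b(R_he_b)\ip{e_b}{\cdot}$, so \eqref{eq:char} is the determinant formula for a perturbation of rank four.
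\end{proof}

In one dimension, \eqref{eq:char} reduces to Theorem 1 of \cite{CFL1}. The regularizations in \cite{CFL1,CFLd,FKLLT} amount to deleting $R_h$, so the splitting $J+R_h$ is implicit in those papers.

\section{Hyperbolicity near the equilibrium}\label{sec:hyp}
Our main result is the following.

\begin{theorem}\label{thm:main}
Grad's system is hyperbolic in a neighborhood of a Maxwellian if and only if it is the 5-moment or the 10-moment system. For every other moment space there is $h\in W'$ such that $A(th)$ is not diagonalizable over $\bbR$ for any sufficiently small $t>0$.
\end{theorem}

We need four lemmas. The first two describe the kernel of $J$. Write $\Pi_0$ for the orthogonal projection onto $\ker J$, and $\cH_l^-$ for the elements of $\cH_l$ that are odd in $z_1$.

\begin{lemma}\label{lem:ker}
The elements of $\ker J$ are even in $z_1$. The map $\psi\mapsto(z_1+\partial_1)\psi=\sP^\perp z_1\psi$ is an isometry of $\ker J$ onto
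\[
\mathcal Z=\bigoplus_{k=0}^N|z|^{2k}\cH^-_{M_k+1}.
\]
\end{lemma}

\begin{proof}
Let $\phi=|z|^{2k}H$ with $H\in\cH^-_{M_k+1}$. By \eqref{eq:Laguerre}, the quotient $\hat\phi/v_1$ lies in $\sum_{i\leq k}|v|^{2i}\cP_{M_k}\subset W$. So $\phi=(z_1+\partial_1)\psi$ for some $\psi\in W$. Since $\phi\perp W$, we have $J\psi=0$. As $\dim\cH_l^-=l$, this gives $\sum_k(M_k+1)$ independent vectors in $\ker J$.

Let $W^+$ and $W^-$ be the parts of $W$ that are even and odd in $z_1$. The operator $J$ maps each into the other. If $\psi\in W^-$, the first expression in \eqref{eq:W} shows that $\hat\psi/v_1=\hat\chi$ for some $\chi\in W$, and then $\ip{J\psi}\chi=\|\psi\|^2$. Hence $J$ is injective on $W^-$, and by symmetry it maps $W^+$ onto $W^-$. Each $\cH_l$ has $l+1$ even and $l$ odd basis elements, so
\[
\dim\ker J=\dim W^+-\dim W^-=\sum_k(M_k+1).
\]
Thus we have found the whole kernel.

If $J\psi=0$, then $\phi=(z_1+\partial_1)\psi$ is orthogonal to $\partial_1\psi\in W$. Therefore
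\[
\|\phi\|^2=\ip{(z_1+\partial_1)\psi}{(z_1-\partial_1)\psi}=\|z_1\psi\|^2-\|\partial_1\psi\|^2=\|\psi\|^2 .\qedhere
\]
\end{proof}

For $e\in W$ put $\phi[e]=\sP^\perp z_1\Pi_0e\in\mathcal Z$. With the Legendre polynomials $P_l$, define the harmonics
\[
Z_l=|z|^lP_l(z_1/|z|),\qquad Y_l=z_2|z|^{l-1}P_l'(z_1/|z|).
\]
They satisfy $\partial_2Z_{l+1}=-Y_l$. Below, ``axisymmetric'' refers to the $z_1$-axis.

\begin{lemma}\label{lem:coef}
There are nonzero numbers $c_k$, depending only on $k$ and $M_k$ and having the sign $(-1)^{k+\lfloor M_k/2\rfloor}$, such that
\begin{gather*}
\phi[1]=\sum_{M_k\ \mathrm{even}}c_k|z|^{2k}Z_{M_k+1},\qquad
\phi[z_2]=\sum_{M_k\ \mathrm{odd}}c_k|z|^{2k}Y_{M_k+1},\\
\phi[|z|^2]=\sum_{M_k\ \mathrm{even}}\frac{M_k^2-6k}{M_k+2k}\,c_k|z|^{2k}Z_{M_k+1}.
\end{gather*}
\end{lemma}

\begin{proof}
The map $e\mapsto\phi[e]$ commutes with the rotations and reflections that fix the $z_1$-axis, so only the displayed harmonics occur. By Lemma \ref{lem:ker}, the coefficient of such an element $\phi\in\mathcal Z$ in $\phi[e]$ is $\|\phi\|^{-2}\int(\hat\phi/v_1)\,\hat e\,\omega\dd v$. We evaluate it in polar coordinates, using \eqref{eq:Laguerre} and
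\begin{gather*}
\int_0^\infty L_k^{(\alpha)}(x)x^{s-1}e^{-x}\dd x=\Gamma(s)\frac{(\alpha-s+1)_k}{k!},\\
I_{2n+1}:=\int_{-1}^1\frac{P_{2n+1}(\mu)}{\mu}\dd\mu=(-1)^n\frac{2\,(2n)!!}{(2n+1)!!}.
\end{gather*}
Here $(a)_k=a(a+1)\cdots(a+k-1)$. Put $j=M_k$, $\alpha=j+3/2$ and $x=|v|^2/2$.

For even $j$ and $e=1$, we have $s=(j+3)/2$. The integral is a positive multiple of $(-1)^k(j/2+1)_kI_{j+1}$. For $e=|z|^2$ we have $\hat e=2x-3$, which multiplies the result by
\[
(j+3)\frac{(j/2)_k}{(j/2+1)_k}-3=\frac{j^2-6k}{j+2k}.
\]
For odd $j$ and $e=z_2$, we have $s=(j+4)/2$, and $(1-\mu^2)P_{j+1}'$ is a positive multiple of $P_j-P_{j+2}$. The integral is therefore a positive multiple of $(-1)^k((j+1)/2)_k(I_j-I_{j+2})$. Since the $I_{2n+1}$ alternate in sign, the lemma follows.
\end{proof}

The next two lemmas give two mechanisms by which hyperbolicity is lost.

\begin{lemma}\label{lem:jordan}
Let $\mathcal N\subset W$ be a $J$-invariant subspace on which $\sE$ vanishes. Suppose that $g\in\ker J$, $R_hg\in\mathcal N$ and $\Pi_0R_hg\neq0$. Then $A(th)$ has a nontrivial Jordan block for every $t\neq0$.
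\end{lemma}

\begin{proof}
Since $J$ is symmetric on $\mathcal N$, we can write $R_hg=y+Jy_1$ with $y,y_1\in\mathcal N$ and $y=\Pi_0R_hg$. On $\mathcal N$ we have $A(th)=J$. Hence $A(th)(g-ty_1)=ty\neq0$ and $A(th)y=0$.
\end{proof}

For $b\in\{1,2,4\}$, define the linear functionals
\[
B_{1b}(h)=\ip{\phi[1]}{e_bh},\qquad B_{ab}(h)=\ip{\phi[e_a]}{e_bh}\quad(a=2,4).
\]

\begin{lemma}\label{lem:complex}
Let $h\in W'$ be even in $z_3$, with $B_{22}=B_{44}=0$. Suppose that either
\[
\text{(a)}\quad B_{24}B_{42}<0,\qquad\text{or}\qquad\text{(b)}\quad B_{24}=0\ \text{ and }\ B_{14}B_{21}B_{42}<0 .
\]
Then $A(th)$ has a non-real eigenvalue for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
By parity in $z_3$, the index $3$ decouples in $G$. For $a=2,4$, the function $\lambda G_{ab}(\lambda)$ is holomorphic near $0$, with value $B_{ab}$ at $0$. Since $z_1=J1$, we have
\[
(\lambda-J)^{-1}e_1=-1+\lambda(\lambda-J)^{-1}1 .
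\]
Together with $\sP^\perp z_1=0$ on constants, this shows that $G_{1b}$ itself is holomorphic near $0$, with value $B_{1b}$. By \eqref{eq:char}, every small non-real zero $\lambda$ of
\[
D(\lambda,t)=\det\begin{pmatrix}
1-t\beta_{11}&-t\beta_{12}&-t\beta_{14}\\
-t\beta_{21}&\lambda-t\beta_{22}&-t\beta_{24}\\
-t\beta_{41}&-t\beta_{42}&\lambda-t\beta_{44}
\end{pmatrix}
\]
is an eigenvalue of $A(th)$, where $\beta_{1b}=G_{1b}$ and $\beta_{ab}=\lambda G_{ab}$ for $a=2,4$. Note that $\beta_{ab}=B_{ab}+O(\lambda)$. As $t\downarrow0$, locally uniformly in $y\in\mathbb C$,
\begin{align*}
t^{-2}D(ty,t)&\to y^2-B_{24}B_{42}&&\text{in case (a)},\\
t^{-3}D(t^{3/2}y,t)&\to y^2-B_{14}B_{21}B_{42}&&\text{in case (b)}.
\end{align*}
Both limits have non-real zeros, and Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The 5-moment system is the Euler system. In the 10-moment system the third central moments of $f_G$ vanish. Its flux is therefore that of the Gaussian closure, which is symmetric hyperbolic whenever the pressure tensor is positive definite \cite{Levermore}.

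For the other spaces we distinguish four cases. Put $\zeta=z_2+iz_3$. Let $\mathcal N_2$ be the span of the elements of $W$ whose angular frequency about the $z_1$-axis is at least two. It is $J$-invariant, and $\sE$ vanishes on it.

\begin{enumerate}
\item \emph{$M_1\geq2$ and $M_N=0$, or type $(3,2,1)$.} Some even $M_k$ satisfies $M_k^2\neq6k$: take $k=N$, or $k=1$ for type $(3,2,1)$. By Lemma \ref{lem:coef}, $g=\Pi_0|z|^2$ is nonzero. It is axisymmetric and even in $z_1$, so $\sE g=\gamma|z|^2$ with $\gamma>0$. Take $h=z_1\,\mathrm{Re}\,\zeta^{M_1}$. This is harmonic of degree $M_1+1\leq M_0$, so $h\in W'$. The vector $R_hg$ has frequency $M_1$ and lies in $\mathcal N_2$. Let $\psi\in\ker J$ correspond to $|z|^2h\in\mathcal Z$. By \eqref{eq:pair},
\[
\ip\psi{R_hg}=\gamma\,\big\||z|^2h\big\|^2\neq0,
\]
and Lemma \ref{lem:jordan} applies.

\item \emph{$M_0\geq4$ and $M_N=1$.} By Lemma \ref{lem:coef}, $g=\Pi_0z_2$ is nonzero, and $\sE g=\gamma z_2$ with $\gamma>0$. Take $\phi=z_1\,\mathrm{Re}\,\zeta^{M_0}\in\mathcal Z$ and $h=\partial_2\phi\in\cH_{M_0}\subset W'$. The product $z_2h$ contains only the frequencies $M_0$ and $M_0-2$, so $R_hg\in\mathcal N_2$. If $\psi\in\ker J$ corresponds to $\phi$, then
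\[
\ip\psi{R_hg}=\gamma\ip\phi{z_2h}=\gamma\|h\|^2\neq0,
\]
and Lemma \ref{lem:jordan} applies again.

\item \emph{Types $(3,1)$ and $(3,1,0)$.} Take $g=z_2(z_1^2-2)$ and $h=z_1z_2z_3$. Then $(z_1+\partial_1)g=z_1^3z_2\perp W$, so $Jg=0$. Also $\sE g=-2z_2$, which gives $R_hg=-2z_2^2z_3$. Both $J$ and $\sE$ annihilate this vector, so Lemma \ref{lem:jordan} applies with $\mathcal N$ equal to its span.

\item \emph{$M_0$ even and $M_1=M_0-1$.} Take $h=Y_{M_0}$. It is odd in $z_2$, so $B_{22}=B_{44}=0$. The product $z_2h$ lies in $\cH_{M_0+1}\oplus|z|^2\cH_{M_0-1}$, and the second summand is contained in $W$. Lemma \ref{lem:coef} gives
\begin{gather*}
\sqrt6\,B_{42}=M_0c_0\ip{Z_{M_0+1}}{z_2h}=-M_0c_0\|h\|^2,\\
\sqrt6\,B_{24}=c_1\big\||z|^2h\big\|^2 .
\end{gather*}
Both $c_0$ and $c_1$ have the sign $(-1)^{M_0/2}$. Hence $B_{24}B_{42}<0$, and Lemma \ref{lem:complex} applies.
\end{enumerate}

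These cases are exhaustive. If $M_0\geq4$, then $M_1\geq2$ and case 1 or 2 applies. If $M_0=3$, the types with $M_1=2$ fall under case 1 and the others under case 3. If $M_0\leq2$, the remaining types are $(2,1)$ and $(2,1,0)$, which fall under case 4.
\end{proof}

For 13 moments, case 4 recovers the result of \cite{CFL13}. In all cases the offending states are physically realizable. Indeed, every $U$ close to the moments of $\omega$ is the moment vector of a positive function $(1+\chi p)\omega$, where $\chi\geq0$ is a fixed nonzero cutoff function and $p\in W$ is small.

\section{Characteristic speeds of the standard hierarchies}\label{sec:speeds}
Theorem \ref{thm:main} does not say in general whether the speeds leave the real axis. The two standard hierarchies behave differently in this respect.

\begin{theorem}\label{thm:speeds}
Let $M\geq3$.
\begin{enumerate}
\item For the full space $\cP_M$, all characteristic speeds are real in a neighborhood of each Maxwellian.
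\item For the ordered space $\cP_{M-1}+|v|^2\cP_{M-2}$, every neighborhood of a Maxwellian contains states with non-real characteristic speeds.
\end{enumerate}
\end{theorem}

\subsection{The full systems}
Write $z_\perp=(z_2,z_3)$, and let $\cP_n(z_1)$ be the polynomials of degree at most $n$ in $z_1$ alone. Let $W=\cP_M$. For every homogeneous polynomial $p(z_\perp)$ of degree $M-n$, the block $p\,\cP_n(z_1)$ is $J$-invariant, with characteristic polynomial $\He_{n+1}$. For $i\leq n$,
\begin{equation}\label{eq:resolvent}
\sP^\perp z_1(\lambda-J)^{-1}(p\,z_1^i)=\frac{\He_i(\lambda)}{\He_{n+1}(\lambda)}\,p\,z_1^{n+1}.
\end{equation}
To see this, divide $\He_i(v_1)-\He_i(\lambda)\He_{n+1}(v_1)/\He_{n+1}(\lambda)$ by $\lambda-v_1$. In particular, as in \cite{CFL1}, the characteristic polynomial \eqref{eq:char} contains only the coefficients of $h$ of degrees $M-1$ and $M$.

For even $n$, the kernel of $J$ on the block is spanned by $p\,q_n(z_1)$, where $(z_1+\partial_1)q_n=z_1^{n+1}$. This equation shows that $q_n$ is even and that its coefficients at $1,z_1^2,\dots,z_1^n$ are all nonzero. We also recall that $\He_n$ has simple real zeros. By the three-term recurrence, $\He_{n+1}$ and $\He_n$ have no common zero, and $\He_{n+1}$ and $\He_{n-1}$ can share only the zero $0$.

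\begin{proof}[Proof of Theorem \ref{thm:speeds}, part 1]
After a rotation about the $z_1$-axis, the coefficient of $z_1^{M-1}z_3$ in $h$ is zero. Put
\[
V=\cP_M(z_1)\oplus z_2\cP_{M-1}(z_1)\oplus|z_\perp|^2\cP_{M-2}(z_1),\qquad V'=z_3\cP_{M-1}(z_1).
\]
The orthogonal complement of $V\oplus V'$ is $J$-invariant, and $A(h)=J$ on it. By \eqref{eq:pair} and our normalization, $R_hV'\perp V$. Thus $A(h)$ is block triangular, and it suffices to consider its compressions to $V'$ and $V$.

At $h=0$ their characteristic polynomials are $\He_M$ and $\He_{M+1}\He_M\He_{M-1}$. Simple real zeros remain real under small real perturbations. The only multiple zero is the double zero $0$ on $V$ when $M$ is even. The corresponding eigenvectors are orthogonal to $e_1,e_2,e_3$, so some nonzero combination of them is annihilated by $\sE$. This combination lies in $\ker A(h)$ for every $h$. One of the two small eigenvalues is therefore zero, and the other must be real.
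\end{proof}

\begin{remark}\label{rem:aniso}
The remedy of \cite{CFL13} uses an anisotropic Gaussian with the full temperature tensor, and \cite{FanLi} extends that expansion to $\cP_M$. Without a further regularization, it does not restore hyperbolicity near equilibrium for any $M\geq3$. The proof of Lemma \ref{lem:jac} applies with $h$ having only terms of degree at least three, and with $\sE$ the projection onto degrees one and two. Let $\mathcal N$ be spanned by the monomials of degree at least three in $z_\perp$. For odd $M$ take $g=z_2q_{M-1}$ and $h=z_1^{M-2}z_2z_3$. For even $M$ take $g=z_2z_3q_{M-2}$ and $h=z_1^{M-3}z_2z_3$. Then $R_hg$ is a nonzero multiple of $z_1^{M-3}z_2^2z_3$ or $z_1^{M-4}z_2^2z_3^2$, respectively, and Lemma \ref{lem:jordan} applies.
\end{remark}

\subsection{The ordered systems}
\begin{proof}[Proof of Theorem \ref{thm:speeds}, part 2]
For odd $M$ this is case 4 in the proof of Theorem \ref{thm:main}. Let $M\geq4$ be even. The only odd $M_k$ is $M_0=M-1$, so $\phi[z_2]=c_0Y_M$. As this is harmonic, $B_{24}$ vanishes identically.

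The ordered and the full space have the same $M_k$ for $k\geq1$. By Lemma \ref{lem:coef}, their polynomials $\phi[1]$ differ by a harmonic polynomial, and so do their polynomials $\phi[e_4]$. For the full space these are obtained by taking residues at $\lambda=0$ in \eqref{eq:resolvent}. We conclude that
\[
\Delta\phi[1]=a_1z_1^{M-1},\qquad
\Delta\phi[e_4]=a_2z_1^{M-1}+a_3z_1^{M-3}|z_\perp|^2,\qquad a_1a_3\neq0 .
\]
Up to nonzero factors, the functionals $B_{14},B_{44},B_{22},B_{21},B_{42}$ are the inner products of $h$ with
\[
\Delta\phi[1],\quad\Delta\phi[e_4],\quad\partial_2Y_M,\quad\partial_1Y_M,\quad\sP\partial_2\phi[e_4].
\]
These five polynomials lie in $W'$ and are even in $z_3$. We claim that they are linearly independent. The first four have degree $M-1$. Of these, the first two are axisymmetric and independent. The third is even in $z_2$ but not axisymmetric, and the fourth is nonzero and odd in $z_2$. The fifth has degree $M$. In that degree $\sP$ annihilates only harmonic polynomials, and $\Delta\partial_2\phi[e_4]=2a_3z_1^{M-3}z_2\neq0$, so the fifth is nonzero.

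We can therefore choose $h$, even in $z_3$, with $B_{22}=B_{44}=0$, $B_{14}=B_{21}=1$ and $B_{42}=-1$. Lemma \ref{lem:complex}(b) finishes the proof.
\end{proof}

\section{Ill-posedness of the Cauchy problem}\label{sec:ill}
We now pass from the symbol to the nonlinear equations. Let $\bar U$ be the moment vector of a Maxwellian, and let $\mathcal B$ be a closed ball centered at $\bar U$ inside the state space.

\begin{theorem}\label{thm:ill}
Let $W$ be any moment space other than those with 5 and 10 moments, and let $s\geq3$ be an integer. For all $r,T,R>0$ there is $U_0\in\bar U+C_c^\infty(\bbR^3)$, with values in $\mathcal B$ and $\|U_0-\bar U\|_{H^s}\leq r$, for which \eqref{eq:Grad} has no solution on $[0,T]$ with values in $\mathcal B$ satisfying
\begin{equation}\label{eq:bound}
\|U-\bar U\|_{L^\infty(0,T;H^s)}\leq R .
\end{equation}
\end{theorem}

Thus arbitrarily small data either have no solution near $\bar U$ or produce an arbitrarily large norm in an arbitrarily short time. The proof freezes the coefficients by scaling, as in Strang's argument for linear systems \cite{Strang}.

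\begin{proof}
Suppose that the statement fails for some $r,T,R$. We may decrease $r$, so that all data below take values in $\mathcal B$. Write $A^j=DF^j$, and let $\chi\in C_c^\infty$ equal $1$ near the origin. By Theorem \ref{thm:main}, there is a state $U_*$ such that $A^1(U_*)$ is not diagonalizable over $\bbR$ and $\|\chi(U_*-\bar U)\|_{H^s}\leq r/2$.

Let $\varphi\in C_c^\infty$ satisfy $\|\varphi\|_{\dot H^s}\leq r/4$. For large $n$, the datum
\[
U_0^n(x)=\bar U+\chi(x)(U_*-\bar U)+n^{3/2-s}\varphi(nx)
\]
is within $r$ of $\bar U$ in $H^s$. It therefore has a solution $U^n$ satisfying \eqref{eq:bound}. By Sobolev's inequality and the equation, the $U^n$ are uniformly Lipschitz in $(t,x)$. Hence $U^n(t/n,x/n)\to U_*$ locally uniformly.

By the Moser inequalities \cite[Proposition 2.1]{Majda}, the derivative $V^n=\partial_{x_1}^sU^n$ satisfies
\[
\partial_tV^n+\sum_j\partial_{x_j}\big(A^j(U^n)V^n\big)=f^n,
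\]
with $f^n$ bounded in $L^\infty(0,T;L^2)$ uniformly in $n$. The functions $n^{-3/2}V^n(t/n,x/n)$ are bounded by $R$ in $L^\infty(0,nT;L^2)$. They solve the rescaled equation with a right-hand side of norm $O(1/n)$. On each compact set their initial values equal $\partial_{x_1}^s\varphi$ for large $n$. A subsequence thus converges weakly-$*$ to a solution $V$ of
\[
\partial_tV+\sum_jA^j(U_*)\partial_{x_j}V=0,\qquad V(0)=\partial_{x_1}^s\varphi,
\]
with $\|V\|_{L^\infty(0,\infty;L^2)}\leq R$.

Let $\mathcal F$ be the unitary Fourier transform and $A_*(\xi)=\sum_j\xi_jA^j(U_*)$. By linearity, treating real and imaginary parts separately, we obtain
\[
\big\|e^{-itA_*(\xi)}\xi_1^s\,\mathcal F\varphi\big\|_{L^2}\leq\frac{8R}{r}\,\big\||\xi|^s\mathcal F\varphi\big\|_{L^2},\qquad t\geq0,
\]
for all complex $\varphi\in C_c^\infty$. By Fatou's lemma this extends to Schwartz functions. Concentrating $\mathcal F\varphi$ at $\xi=(1,0,0)$ gives $|e^{-itA^1(U_*)}|\leq8R/r$ for all $t\geq0$. This is impossible for a real matrix with a non-real eigenvalue or a nontrivial Jordan block.
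\end{proof}

When the speeds are not real, the instability is stronger. We use the following result of Lerner, Nguyen and Texier \cite[Theorem 1.2]{LNT}, which builds on M\'etivier \cite{Metivier}. Let $\Phi$ be a smooth solution on $[0,T_0]\times\Omega$ of a first-order quasilinear system with smooth coefficients, and suppose that the principal symbol at $\Phi$ has a non-real eigenvalue at some point at time zero. Then there is $x_0\in\Omega$ with the following property. For any $m$, any $\alpha\in(1/2,1]$, any $T\in(0,T_0]$ and any ball $B\subset\Omega$ centered at $x_0$, there is no $H^m(\Omega)$-neighborhood of $\Phi(0)$ on which all data have solutions satisfying
\begin{equation}\label{eq:holder}
\|U-\Phi\|_{L^\infty(0,T;W^{1,\infty}(B))}\leq C\,\|U(0)-\Phi(0)\|^\alpha_{H^m(\Omega)}
\end{equation}
with a uniform constant $C$.

\begin{corollary}
For every ordered system, and for the 14-moment system, there are spatially homogeneous solutions $\Phi$ starting arbitrarily close to equilibrium near which \eqref{eq:holder} fails for all $m$ and all $\alpha\in(1/2,1]$.
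\end{corollary}

\begin{proof}
Solve $\dot\Phi=S(\Phi)$ from a state with non-real speeds. Such states are provided by Theorem \ref{thm:speeds} and by case 4 of Theorem \ref{thm:main}.
\end{proof}

\section{The full systems with collision terms}\label{sec:col}
For the full systems the speeds are real, and one might hope that the Jordan blocks cost only finitely many derivatives. Lower-order terms can destroy this property, as is familiar from the Levi conditions for weakly hyperbolic equations. We show that standard collision terms do so.

Consider the Shakhov model \cite{Shakhov} with Prandtl number $\Pra$ and a smooth relaxation time $\tau(\rho,\theta)>0$. The value $\Pra=1$ gives the BGK model. Let $\sQ$ be the orthogonal projection onto $|z|^2\cH_1$, which carries the heat flux. Then $S(U)=(U_S-U)/\tau$, where $U_S$ is obtained by replacing $h$ with $(1-\Pra)\sQ h$ in \eqref{eq:ansatz}.

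\begin{theorem}\label{thm:col}
Let $W=\cP_M$ with $M\geq3$. Assume that $M$ is odd and $\Pra\neq1$, or that $M\geq6$ is even, or that $M=4$ and $\Pra=1$. Then there are spatially homogeneous solutions $\Phi$ arbitrarily close to equilibrium with the following property. For no $m$, $C$ and $T>0$ do all smooth periodic data in an $H^m(\mathbb T^3)$-neighborhood of $\Phi(0)$ have solutions with
\begin{equation}\label{eq:lip}
\|U-\Phi\|_{L^\infty([0,T]\times\mathbb T^3)}\leq C\,\|U(0)-\Phi(0)\|_{H^m(\mathbb T^3)} .
\end{equation}
\end{theorem}

This covers all even orders for the BGK model, and all orders except $M=4$ for the monatomic value $\Pra=2/3$.

\begin{proof}
We choose units in which $\rho=\theta=\tau=1$ and $u=0$ for $\Phi$.

\emph{Step 1: the background.} Let $n$ be the largest even integer not exceeding $M$. Put $(p,e)=(1,e_4)$ for even $M$, and $(p,e)=(z_2,z_2)$ for odd $M$. Define
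\[
V=p\,\cP_n(z_1)\oplus p\,|z_\perp|^2\cP_{n-2}(z_1),
\]
and let $\sP_V$ be the orthogonal projection onto $V$. The nonzero eigenvalues of $J$ on $V$ are simple. Its kernel on $V$ is spanned by $\psi_1=p\,q_n$ and $\psi_2=p|z_\perp|^2q_{n-2}$. Given $h_0$, put $a=R_{h_0}e$ and $y=\Pi_0\sP_Va$. By \eqref{eq:pair},
\[
\ip{\psi_1}y=\ip{p\,z_1^{n+1}}{eh_0},\qquad\ip{\psi_2}y=\ip{p\,z_1^{n-1}|z_\perp|^2}{eh_0}.
\]
For odd $M$ take $h_0=z_1^{M-2}(z_2^2-z_3^2)$. Then $y$ is a nonzero multiple of $\psi_2$. For even $M$, the map $h_0\mapsto y$ is triangular and invertible from $\mathrm{span}\{z_1^{M-1},z_1^{M-3}|z_\perp|^2\}$ onto $\mathrm{span}\{\psi_1,\psi_2\}$. In both cases we can thus arrange that
\[
y\neq0,\qquad\ip ey=0 .
\]
Under our assumptions $(1-\Pra)\sQ h_0=0$. So $h=\kappa(t)h_0$, with $\kappa(t)=\epsilon\exp(-t)$, defines a homogeneous solution $\Phi$. We take $\epsilon>0$ small.

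\emph{Step 2: reduction.} A Fourier mode $g(t)\exp(i\nu x_1)$ of the linearized system satisfies
\begin{equation}\label{eq:ode}
\dot g=-i\nu A(\kappa h_0)g+DS(\Phi)g,\qquad DS(\Phi)=\mathcal L+O(\epsilon).
\end{equation}
Here $\mathcal L=-I+\sP_5+(1-\Pra)\sQ$, and $\sP_5$ projects onto $\mathrm{span}\{1,z_1,z_2,z_3,|z|^2\}$.

By symmetry, we may restrict $g$ to be axisymmetric for even $M$, and odd in $z_2$ and even in $z_3$ for odd $M$. In this class $R_{h_0}g=\ip eg\,a$. (For even $M$, $e_1$ does not contribute, because $z_1h_0\in W$.) A vector in this class that is orthogonal to $V$ changes neither $\rho,u,\theta$ nor the heat flux. On such vectors $A=J$ and $DS(\Phi)=-I$. Therefore $\sP_Vg$ solves a closed system, in which $A$ is replaced by
\[
A_V=J+\kappa\,(\sP_Va)\ip e\cdot .
\]

We claim that $\beta_0:=\ip{\Pi_0e}{\mathcal Ly}$ is nonzero. Note that $\ip{\Pi_0e}y=0$. For even $M$, we have $\sQ y=0$ and $\beta_0=\ip{\Pi_0e}1\ip1y$. Both $\psi_1$ and $\psi_2$ have nonzero inner products with $e$, so both $\Pi_0e$ and $y$ have a nonzero $\psi_1$-component. Since $\ip1{\psi_1}\neq0=\ip1{\psi_2}$, the claim follows. For odd $M$, $\Pi_0e$ is a nonzero multiple of $\psi_1$, and $\beta_0=(1-\Pra)\ip{\Pi_0e}{\sQ y}$. This is nonzero because both $\psi_1$ and $\psi_2$ have nonzero inner products with $z_2|z|^2$.

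\emph{Step 3: growth.} Write $\sP_Va=y+Jy_1$ with $y_1\in V$, and set
\[
c=\frac{\kappa\|\Pi_0e\|^2}{1+\kappa\ip e{y_1}},\qquad w=\Pi_0e-c\,y_1 .
\]
Then $A_Vy=0$ and $A_Vw=cy$. The other eigenvalues of $A_V$ are real and simple, with eigenvectors depending smoothly on $\kappa$. Let $(\eta_1,\eta_2,\eta')$ be the coordinates of $\sP_Vg$ in the basis formed by $y$, $w$ and these eigenvectors. The system becomes
\begin{gather*}
\dot\eta_1=-i\nu c\,\eta_2+O(|\eta|),\qquad
\dot\eta_2=\beta\eta_1+O(|\eta_2|+|\eta'|),\\
\dot\eta'=-i\nu\Lambda\eta'+O(|\eta|),
\end{gather*}
where $\Lambda(t)$ is real and diagonal, and $\beta(t)=\beta_0/\|\Pi_0e\|^2+O(\epsilon)$ is real and nonzero. For $X=(\nu^{-1/2}\eta_1,\eta_2,\nu^{-1/4}\eta')$ we obtain
\[
\dot X=\mathrm{diag}\left(\sqrt\nu\begin{pmatrix}0&-ic\\\beta&0\end{pmatrix},\,-i\nu\Lambda\right)X+O(\nu^{1/4}|X|).
\]
The displayed $2\times2$ matrix has eigenvalues $\pm\mu$, with $\mathrm{Re}\,\mu=\sqrt{|c\beta|/2}\geq\mu_0>0$ on $[0,T]$. Diagonalize it by a smooth matrix independent of $\nu$. Let $X_+$ be the coordinate belonging to $\mu$, let $X_-$ collect the others, and put $\mathcal E=|X_+|^2-|X_-|^2$. As long as $\mathcal E\geq0$, and for large $\nu$,
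\[
\dot{\mathcal E}\geq\big(2\mu_0\sqrt\nu-C\nu^{1/4}\big)|X_+|^2\geq\mu_0\sqrt\nu\,\mathcal E .
\]
Starting from $X_+=1$ and $X_-=0$, we find solutions of \eqref{eq:ode} with
\begin{equation}\label{eq:growth}
|g(t)|\geq C^{-1}\nu^{-1/2}\exp\big(\mu_0\sqrt\nu\,t/2\big)\,|g(0)|,\qquad0\leq t\leq T .
\end{equation}

\emph{Step 4: the nonlinear system.} Suppose that \eqref{eq:lip} holds. Apply it to the data $\Phi(0)+\delta\,\mathrm{Re}\,(g(0)\exp(i\nu x_1))$, where $\nu$ is a positive integer. The quotients $(U-\Phi)/\delta$ are bounded in $L^\infty$ as $\delta\to0$. Since \eqref{eq:Grad} is in divergence form, any weak-$*$ limit solves the linearized system. Its Fourier coefficient at $(\nu,0,0)$ is $g/2$. Hence $|g(t)|\leq C\nu^m|g(0)|$ on $[0,T]$, which contradicts \eqref{eq:growth} for large $\nu$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
In three dimensions, no Grad system beyond ten moments is hyperbolic in a neighborhood of the equilibrium, and none is well-posed there in $H^s$. The regularization that removes $R_h$ was designed for strong non-equilibrium. Our results show that some modification of Grad's system is needed even for arbitrarily small data.

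Two finer questions remain. We have not decided, for every moment space outside the standard hierarchies, whether the speeds stay real. We also do not know whether the loss of derivatives is infinite in the cases left out of Theorem \ref{thm:col}, namely odd $M$ with $\Pra=1$, and $M=4$ with $\Pra\neq1$. Theorems \ref{thm:main} and \ref{thm:ill} hold in all of these cases.

\begin{thebibliography}{99}
\bibitem{Brini} F.~Brini. Hyperbolicity region in extended thermodynamics with 14 moments. \emph{Continuum Mech. Thermodyn.}, 13:1--8, 2001.
\bibitem{BR} F.~Brini and T.~Ruggeri. Second-order approximation of extended thermodynamics of a monatomic gas and hyperbolicity region. \emph{Continuum Mech. Thermodyn.}, 32:23--39, 2020.
\bibitem{CFL1} Z.~Cai, Y.~Fan, and R.~Li. Globally hyperbolic regularization of Grad's moment system in one dimensional space. \emph{Commun. Math. Sci.}, 11:547--571, 2013. arXiv:1111.3409.
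\bibitem{CFLd} Z.~Cai, Y.~Fan, and R.~Li. Globally hyperbolic regularization of Grad's moment system. \emph{Comm. Pure Appl. Math.}, 67:464--518, 2014.
\bibitem{CFL13} Z.~Cai, Y.~Fan, and R.~Li. On hyperbolicity of 13-moment system. \emph{Kinet. Relat. Models}, 7:415--432, 2014.
\bibitem{FKLLT} Y.~Fan, J.~Koellermeier, J.~Li, R.~Li, and M.~Torrilhon. Model reduction of kinetic equations by operator projection. \emph{J. Stat. Phys.}, 162:457--486, 2016.
\bibitem{FanLi} Y.~Fan and R.~Li. Globally hyperbolic moment system by generalized Hermite expansion. \emph{Sci. Sin. Math.}, 45:1635--1676, 2015.
\bibitem{Grad} H.~Grad. On the kinetic theory of rarefied gases. \emph{Comm. Pure Appl. Math.}, 2:331--407, 1949.
\bibitem{KZL} B.~Kim, J.~Zhang, and G.~Lin. Machine learning moment closure for the Boltzmann transport equation: enforcing hyperbolicity. arXiv:2611.14894, 2026.
\bibitem{LNT} N.~Lerner, T.~Nguyen, and B.~Texier. The onset of instability in first-order systems. \emph{J. Eur. Math. Soc.}, 20:1303--1373, 2018. arXiv:1504.04477.
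\bibitem{Levermore} C.~D. Levermore. Moment closure hierarchies for kinetic theories. \emph{J. Stat. Phys.}, 83:1021--1065, 1996.
\bibitem{Majda} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.
\bibitem{Metivier} G.~M\'etivier. Remarks on the well-posedness of the nonlinear Cauchy problem. \emph{Contemp. Math.}, 368:337--356, 2005.
\bibitem{MR} I.~M\"uller and T.~Ruggeri. \emph{Rational Extended Thermodynamics}, second edition. Springer, 1998.
\bibitem{Shakhov} E.~M. Shakhov. Generalization of the Krook kinetic relaxation equation. \emph{Fluid Dyn.}, 3(5):95--96, 1968.
\bibitem{Strang} G.~Strang. Necessary and insufficient conditions for well-posed Cauchy problems. \emph{J. Differential Equations}, 2:107--114, 1966.
\bibitem{Struchtrup} H.~Struchtrup. \emph{Macroscopic Transport Equations for Rarefied Gas Flows}. Springer, 2005.
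\end{thebibliography}
\end{document}
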